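\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\CK}{\mathcal K}
\newcommand{\CA}{\mathcal A}
\newcommand{\CB}{\mathcal B}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\conv}{conv}

\begin{document}

\title[A phase transition for successive radii]{A phase transition for the Perel'man--Pukhov quotient of successive radii}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 52A40; Secondary 52A20, 52A23, 41A46}
\keywords{Inner and outer radii, geometric inequalities, Blaschke-Santal\'o diagram, regular simplex, frames, expanders}

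\begin{abstract}
We determine, up to a factor $1+o(1)$, the largest possible quotient of the outer radius $R_{n-i+1}$ and the inner radius $r_i$ of a convex body in $\R^n$ for all $i\ge(1-\beta)n$, where $\beta>0$ is an absolute constant. It is the quotient of the regular simplex, as conjectured. In contrast, for $i=\alpha n$ with small fixed $\alpha$ the simplex is beaten by a constant factor.
\end{abstract}

\maketitle

\section{Introduction}

Let $\CK^n$ be the family of compact convex subsets of $\R^n$ with non-empty interior. For $K\in\CK^n$, the \emph{inner radius} $r_i(K)$ is the largest radius of an $i$-dimensional disc in $K$. The \emph{outer radius} $R_j(K)$ is the smallest circumradius of an orthogonal projection of $K$ onto a $j$-dimensional subspace. Thus $r_n$, $2R_1$, $2r_1$, and $R_n$ are the inradius, width, diameter, and circumradius.

In the plane there are no further radii, and Brandenberg and Gonz\'alez Merino \cite{BG} found all values these four can take simultaneously. In $\R^n$ the same question concerns $2n$ radii, and it is open even for the basic pairs of them. Throughout the paper let
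\[ j:=n-i+1 .\]
One has $r_i\le R_j$, with equality for balls. How much bigger can $R_j$ be? In other words, what is
\[ \varrho(n,i):=\sup_{K\in\CK^n}\frac{R_j(K)}{r_i(K)}\ ? \]

\medskip

We briefly review what is known. The cases $i=1$ and $i=n$ are the theorems of Jung \cite{Ju} and Steinhagen \cite{St}. In both the regular simplex is extremal, and it has been conjectured to be so for every $i$ (see \cite{GM,GMR} and \cite[Remark 17]{KNU}). Its radii were computed in \cite{Ba,Br}. Their quotient is
\[ s(n,i):=\sqrt{\frac{i(i+1)\,j}{n+1}}, \]
except for even $n$ and $i\in\{2,n\}$, where it is larger by a factor $1+O(1/n)$. In particular $\varrho(n,i)\ge s(n,i)$.

Pukhov \cite{Pu} and Perel'man \cite{Pe} proved $\varrho(n,i)\le i+1$. This was improved for $(n,i)=(3,2)$ in \cite{Pe}, and for $i=2$ and $i=n-1$ by Gonz\'alez Merino \cite{GM}. Recently Gonz\'alez Merino, Mar\'in Gimeno, and Runge \cite{GMR} treated some more small cases and showed
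\begin{equation}\label{eq:GMR}
\varrho(n,i)\le 2^{j-1}\sqrt{j(i+1)},
\end{equation}
which has the right order for bounded $j$. In approximation theory $R_j$ and $r_i$ are known as Kolmogorov and Bernstein widths; see \cite{KNU,Ul} for related dimension-free estimates.

We show that the asymptotic truth of the conjecture depends on the proportion $i/n$. If $i/n$ exceeds an absolute constant smaller than $1$, then $\varrho(n,i)=(1+o(1))s(n,i)$. If $i/n$ is a small constant, this is false.

\medskip

Our notation is as follows. The unit ball is $\B$ and $h_K$ is the support function of $K$. For a subspace $E$ we write $\B_E=\B\cap E$ and $P_E$ for the orthogonal projection. The operator, Frobenius, and nuclear norms are $\|\cdot\|$, $\|\cdot\|_F$, and $\|\cdot\|_*$. The semidefinite order is $\preceq$, and $|x|_P^2=\ip{Px}{x}$. The letters $c,C$ stand for positive absolute constants, which may change from line to line.

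Two propositions collect the known results we use.

\begin{prop}\label{prop:known}
Let $K\in\CK^n$.
\begin{enumerate}[a)]
\item {\rm(Jung \cite{Ju})} The circumradius of $K$ is at most $1/\sqrt2$ times its diameter.
\item {\rm(Pukhov \cite{Pu})} If $K=-K$, then $R_{n-k+1}(K)\le\sqrt{ek}\;r_k(K)$ for $1\le k\le n$.
\item {\rm(John, see \cite{Ba})} After a translation there are a positive definite $A$ with $A\B\subset K$, at most $2n^2$ unit vectors $u_a$, and weights $c_a>0$ such that $\sum c_au_a=0$, $\sum c_au_au_a^T=I$, and $\ip{u_a}{A^{-1}x}\le1$ for all $x\in K$.
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:prob}
Let $0<\eps\le1$.
\begin{enumerate}[a)]
\item {\rm(Hanson--Wright, see \cite{RV})} Let $B$ be a matrix and let $X$ have independent centered coordinates of variance $1$ with $\mathbb Ee^{uX_l}\le e^{u^2/2}$ for all $u\in\R$. Then $\big||BX|^2-\|B\|_F^2\big|\le\eps\|B\|_F^2$ with probability at least $1-2\exp(-c\eps^2\|B\|_F^2/\|B\|^2)$.
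\item {\rm(Johnson--Lindenstrauss, see \cite{DG})} If $Q$ is a uniformly random orthogonal projection of rank $k$ in $\R^d$ and $z\in\R^d$, then $\big||Qz|^2-\frac kd|z|^2\big|\le\eps\frac kd|z|^2$ with probability at least $1-2e^{-c\eps^2k}$.
\end{enumerate}
\end{prop}

Section \ref{s:ideas} explains the approach and Section \ref{s:main} states the results. Section \ref{s:bodies} describes the polytopes which beat the simplex. The proofs are in Section \ref{s:proofs}, and Section \ref{s:final} says what remains open.

\section{Main ideas for comparing the radii}\label{s:ideas}

For $j=o(n)$ we turn an obstruction to large discs into a thin projection. Part a) of the next lemma is the optimality condition for containment under homothetics, cf.\ \cite{BK}.

\begin{lem}\label{lem:cert}
Let $K\in\CK^n$ and let $E$ be an $i$-dimensional subspace.
\begin{enumerate}[a)]
\item There are $a_0,\dots,a_n\in\R^n$ with $\sum a_l=0$, $\sum h_K(a_l)=1$, and $\sum|P_Ea_l|\ge1/r_i(K)$.
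\item For such vectors, every $v=\sum\pm a_l$ satisfies $h_K(v)+h_K(-v)\le2$.
\item If $\xi_0,\dots,\xi_n$ are unit vectors in $\R^j$ and $|\sum\ip{\xi_l}{g}a_l|\ge\kappa|g|$ for all $g\in\R^j$, then $R_j(K)\le1/\kappa$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $z+\rho\B_E\subset K$ with $\rho$ maximal. The origin lies in the convex hull of the unit vectors $u$ with $h_K(u)=\ip zu+\rho|P_Eu|$, since otherwise the disc could be moved into the interior. Carath\'eodory's theorem gives $n+1$ non-negative multiples $a_l$ of such vectors with $\sum a_l=0$ and $\sum h_K(a_l)=\rho\sum|P_Ea_l|>0$. Rescaling proves a).

The functions $f_l(x)=h_K(a_l)-\ip{a_l}{x}$ are non-negative on $K$ and sum to $1$. This gives b). It also shows that $L=\sum\xi_la_l^T$ maps $K$ into a ball of radius $1$. In c) the range $F$ of $L^T$ has dimension $j$ and $|P_Fx|\le|Lx|/\kappa$.
\end{proof}

For $j$ proportional to $n$ we work from the inside. A \emph{frame} is a pair $(\sigma,S)$, consisting of a finite weighted family $\sigma$ of vectors in $\B$, written as a measure, and a matrix $S\succeq0$, such that
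\[ \Sigma:=\int\theta\theta^T\,d\sigma(\theta)+S\preceq I .\]
A \emph{representation} of $y\in\R^n$ is a pair $(\varphi,\xi)$ with
\[ y=\int\varphi(\theta)\,\theta\,d\sigma+S^{1/2}\xi,\qquad\text{and we put}\quad\|(\varphi,\xi)\|_2^2:=\int\varphi^2d\sigma+|\xi|^2 .\]
Suppose that the vectors $\theta$ point towards points of $K$, and that all $y\in\B_E$ have representations with $|\varphi|\le\psi$. Then $K$ contains a disc parallel to $E$ whose radius is inversely proportional to a weighted integral of $\psi$. Non-linear representations with small coefficients are familiar from Kashin's theorem, cf.\ \cite{LV}.

The simplex corresponds to an orthonormal basis. Its largest discs lie in faces, so each dimension given up saves one vector. For a general frame, discarding vectors causes an error of order $j/n$ times the distance of the frame from an orthonormal basis. On the other hand, non-linear representations gain a fixed multiple of this distance. Hence the simplex is optimal if $j/n$ is small. If $i/n$ is small, an expander can prevent the gain, and only the error remains.

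\section{Main inequalities}\label{s:main}

\begin{thm}\label{thm:1}
There are absolute constants $\beta,C>0$ such that, whenever $j=n-i+1\le\beta n$, every $K\in\CK^n$ satisfies
\[ R_{n-i+1}(K)\le\big(1+Cn^{-1/160}\big)\sqrt{\frac{i(i+1)(n-i+1)}{n+1}}\;r_i(K). \]
\end{thm}

\begin{rem}
The regular simplex shows that this is sharp up to the first factor. For example, $\varrho(n,n-m)=(1+o(1))\sqrt{(m+1)n}$ for all $m=o(n)$. The bound \eqref{eq:GMR} exceeds this value by the factor $2^m$.
\end{rem}

\begin{thm}\label{thm:2}
There is $\alpha_0>0$ with the following property. For every $\alpha\in(0,\alpha_0]$ there is $c(\alpha)>0$ such that
\[ \varrho(n,i)\ge(1+c(\alpha))\,s(n,i) \]
for all sufficiently large $n$ and all $i$ with $\alpha n/2\le i\le\alpha n$.
\end{thm}

\begin{cor}
Let $n\to\infty$ and $i/n\to\alpha$. If $1-\beta<\alpha<1$, then $\varrho(n,i)/n\to\alpha\sqrt{1-\alpha}$. If $0<\alpha<\alpha_0$, then $\liminf\varrho(n,i)/n>\alpha\sqrt{1-\alpha}$.
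\end{cor}

\begin{rem}
If $i\to\infty$ and $i=o(n)$, the bound $i+1$ shows that the simplex is asymptotically optimal again. Thus $c(\alpha)$ has to tend to $0$ with $\alpha$.
\end{rem}

\section{The polytopes beating the simplex}\label{s:bodies}

In this section and in the proof of Theorem \ref{thm:2} let $\eps=1/100$. We need lossless expanders, which exist by a standard random construction (see \cite{CRVW} and \cite[Section 10]{HLW}). Precisely, there are constants $d$ and $\beta_1>0$ such that for all large $M$ some $0/1$-matrix $H$ has the following properties: it has $M$ columns and at most $M/2$ rows, each column contains $d$ ones, and any $p\le2\beta_1M$ columns meet at least $(1-\eps/4)dp$ rows.

Part a) of the following lemma adapts the null space property from \cite{BGIKS}. Part b) is an argument of L\"uck \cite{Lu}.

\begin{lem}\label{lem:exp}
\begin{enumerate}[a)]
\item Let $\mathcal Y\subset\ker H$ be bounded and non-empty, and let $\omega_c=\sup_{\zeta\in\mathcal Y}|\zeta_c|$. Then $\sum_{c\in\mathcal S}\omega_c\le\eps\sum_c\omega_c$ for every set $\mathcal S$ of at most $\beta_1M$ indices.
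\item For $0<\delta<1$, at most $dM/(2\log(1/\delta))$ singular values of $H$ lie in $(0,\delta]$.
\end{enumerate}
\end{lem}

\begin{proof}
a) Order the columns by decreasing $\omega_c$ and cut them into consecutive groups $\mathcal S_0,\mathcal S_1,\dots$ of size $p=\lfloor\beta_1M\rfloor$, the last possibly smaller. Let $\Omega_t=\sum_{c\in\mathcal S_t}\omega_c$, and give each one in column $c$ the weight $\omega_c$.

In every row meeting $\mathcal S_0$ mark the first one. By the equation of this row, its weight is at most the total weight of the other ones in the row. Apply the expansion to the initial segments of $\mathcal S_0$ and sum by parts. This shows that the marked ones weigh at least $(1-\eps/4)d\Omega_0$, so the unmarked ones in $\mathcal S_0$ weigh at most $\eps d\Omega_0/4$.

For $t\ge1$, the expansion of $\mathcal S_0\cup\mathcal S_t$ shows that at most $\eps dp/2$ ones of $\mathcal S_t$ lie in rows meeting $\mathcal S_0$. Each weighs at most $\Omega_{t-1}/p$. Altogether $(1-\eps/2)\Omega_0\le\frac\eps2\sum_c\omega_c$.

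b) The non-zero eigenvalues of $H^TH$ have sum $dM$, and their product is a positive integer. If $\nu$ of them are at most $\delta^2$, then $1\le\delta^{2\nu}e^{dM}$.
\end{proof}

Let $\alpha_0=\eps^3\beta_1/9$ and $0<\alpha\le\alpha_0$. Put
\[ \eta=\alpha/100,\qquad g=\tfrac12+\eta,\qquad\Lambda=8/\eta,\qquad\delta=e^{-d/\eta^2}. \]
Fix an integer $m$ which is large in terms of $\alpha$. For large $n$ let $M=\lfloor n/(2m)\rfloor$, $k=\dim\ker H\in[M/2,M]$, and $N=n+k$.

Among the $N$ coordinates of $\R^N$ choose disjoint blocks $B_c^+,B_c^-$, $1\le c\le M$, of size $m$, and let $B_c=B_c^+\cup B_c^-$. For $\zeta\in\R^M$ let $J\zeta\in\R^N$ be equal to $\pm\zeta_c$ on $B_c^\pm$ and to $0$ outside the blocks. Put
\[ Z=J(\ker H),\qquad\Pi=I-P_Z,\qquad\lambda_l=(P_Z)_{ll},\qquad\gamma_l=1-g\lambda_l .\]
Then $\sum\lambda_l=k$ and $\lambda_l\le1/(2m)$, so $1-\eta\le\gamma_l\le1$. Our body is the projected simplex
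\[ K_\alpha=\Big\{\Pi x:\ x\ge0,\ \sum\gamma_lx_l\le1\Big\}\subset Z^\perp\cong\R^n .\]

\begin{lem}\label{lem:outer}
$R_j(K_\alpha)^2\ge(j-1)/(n-\eta k)$.
\end{lem}

\begin{proof}
Give the point $\Pi e_l/\gamma_l$ the probability $\gamma_l^2/\sum\gamma_l^2$. The second moment matrix of this measure is $\Pi/\sum\gamma_l^2$, and
\[ \sum\gamma_l^2\le N-2gk+\frac k{2m}\le n-\eta k .\]
Suppose that the projection of $K_\alpha$ onto a $j$-dimensional subspace $F$ lies in $z+R\B_F$. Take a $(j-1)$-dimensional subspace $F'\subset F$ orthogonal to $z$, and integrate the inequality $|P_{F'}x|^2\le R^2$.
\end{proof}

\section{Proofs of the main results}\label{s:proofs}

We prepare the proof of Theorem \ref{thm:1} with three lemmas. The first one settles the range $j=o(n)$.

\begin{lem}\label{lem:small}
If $j\le cn$, then $R_j(K)\le\big(1+C(j/n)^{1/4}\big)\sqrt{j(n+1)}\;r_i(K)$ for all $K\in\CK^n$.
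\end{lem}

\begin{proof}
Let $r_i(K)=1$, $\rho=\sqrt{2e/(n+1)}$, and $K^*=\{v:h_K(v)+h_K(-v)\le2\}$.

Suppose first that $R_i(K^*)\ge\rho$. By Proposition \ref{prop:known} b), $K^*$ contains $(\rho/\sqrt{ej})\B_F$ for a $j$-dimensional subspace $F$. So $P_FK$ has diameter at most $2\sqrt{ej}/\rho$, and Jung's theorem gives $R_j(K)\le\sqrt{j(n+1)}$.

Otherwise $P_EK^*\subset\rho\B$ for an $i$-dimensional subspace $E$. Take the vectors $a_l$ of Lemma \ref{lem:cert} and let $b_l=P_Ea_l$. Then $\sum|b_l|\ge1$, and $|\sum\pm b_l|\le\rho$ for all signs. Hence
\[ \sum|b_l|^2\le\rho^2\qquad\text{and}\qquad\sum|\ip{b_l}{u}|\le\rho|u|\quad\text{for all }u .\]
Let $\eps=C_1(j/n)^{1/4}$ with a large constant $C_1$; we may assume that $\eps$ is small. Let $Q$ be the projection onto the span of $p=\lceil\eps^2n\rceil$ top eigenvectors of $\sum b_lb_l^T$ in $E$. Averaging over a standard Gaussian vector $u$ in the range of $Q$ gives $\sum|Qb_l|\le\sqrt{\pi/2}\,\rho\sqrt p\le C\eps$. Therefore the matrix $B$ with the $n+1$ columns $(I-Q)b_l$ satisfies
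\[ \|B\|_F^2\ge\frac{(1-C\eps)^2}{n+1},\qquad\|B\|^2\le\frac{\rho^2}p\le\frac C{\eps^2n^2}. \]

Choose $\xi_l\in\{\pm j^{-1/2}\}^j$ independently and uniformly. For a unit vector $g\in\R^j$, Proposition \ref{prop:prob} a) applies to $X_l=\sqrt j\ip{\xi_l}{g}$, with failure probability at most $2\exp(-c\eps^4n)=2\exp(-cC_1^4j)$. Take a union bound over a $\frac14$-net of at most $9^j$ points. For some choice of the $\xi_l$ we obtain $|BX|^2\ge(1-2\eps)\|B\|_F^2$ for all unit vectors $g$. As $BX/\sqrt j$ is an orthogonal projection of $\sum\ip{\xi_l}{g}a_l$, Lemma \ref{lem:cert} c) completes the proof.
\end{proof}

The next lemma is the core of the argument.

\begin{lem}\label{lem:frame}
There is $\beta_0>0$ with the following property. Let $(\sigma,S)$ be a frame of unit vectors, let $\Delta=n-\tr\Sigma$, and let $\omega\ge0$ satisfy $\int\omega^2d\sigma\le n$. Let $t$ be an integer with $4\Delta\le t\le\beta_0n$. Then there are a subspace $E$ of codimension at most $t$ and a function $\psi$ with
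\[ \int\omega\psi\,d\sigma\le n-t+26\Delta \]
such that every $y\in\B_E$ has a representation with $|\varphi|\le\psi$ and $\|(\varphi,\xi)\|_2\le4$.
\end{lem}

\begin{proof}
We may replace any $\theta$ by $-\theta$. Put
\[ q(z)=\int\ip z\theta^4d\sigma,\qquad F=\int(1-q)\,d\sigma,\qquad G=n-\int\omega\,d\sigma,\qquad\Omega=F+G .\]
Here $q\le1$ on $\B$. The total mass $|\sigma|$ is at most $n$, and expanding the square gives
\begin{equation}\label{eq:var}
\int(\omega-1)^2d\sigma+(n-|\sigma|)\le2G .
\end{equation}

\emph{Step 1: Representations.} Let $C_b$, $b\in\CB$, be disjoint subfamilies of $\sigma$, to be chosen later. We \emph{merge} each $C_b$ into an \emph{atom} of the same mass $m_b$ at its barycenter $x_b$, and give the atom the mean value of $\omega$ on $C_b$. This yields a frame $(\sigma',S)$ with matrix $\Sigma'=I-N$, where $N\succeq0$ and
\[ \tr N=\Delta+\sum_{b\in\CB}v_b,\qquad v_b=\int_{C_b}|\theta-x_b|^2d\sigma .\]
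A representation for $\sigma'$ is one for $\sigma$ which is constant on each $C_b$. By Jensen's inequality, $q'(z):=\int\ip z\theta^4d\sigma'\le q(z)$, and also $\int(\omega-1)^2d\sigma'\le2G$.

On the range of $\Sigma'$, which contains all its vectors $\theta$, write $\Sigma'^{-1}=I+D$. Let $e(\theta)=\min\{|\theta|_D^2,|\theta|_D\}$. Since $\int|\theta|_D^2d\sigma'\le\tr(D\Sigma')\le\tr N$, we have
\begin{equation}\label{eq:e}
\int e\,d\sigma'\le\tr N,\qquad\int e^2d\sigma'\le\tr N .
\end{equation}
Let $E_0$ be the span of the eigenvectors of $\Sigma'$ with eigenvalue at least $\frac12$. Its codimension is at most $2\tr N$. Fix $y\in\B_{E_0}$ and write $p=p(\theta)=\ip\theta y$.

Let $W$ be one of the matrices $DP_{E_0}$ and $N$. Then $0\preceq W\preceq I$ and $|W\theta|^2\le|\theta|_W^2\le e(\theta)$. As $|y-\theta|^2\le2(1-p)$, we get
\begin{equation}\label{eq:W}
\ip{W\theta}{y}\le|\theta|_W^2+|W\theta|^2+\tfrac14|y-\theta|^2\le2e+\tfrac12(1-p).
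\end{equation}
The linear representation $(\varphi_0,\xi_0)=(\ip\theta{\Sigma'^{-1}y},S^{1/2}\Sigma'^{-1}y)$ of $y$ has norm at most $\sqrt2$. By \eqref{eq:W}, $\varphi_0\le1+2e-\frac12(1-p)$.

Next, the pair $(p-p^3,S^{1/2}y)$ represents $\zeta=\Sigma'y-\int p^3\theta\,d\sigma'$, and its squared norm is at most $\ip{\Sigma'y}{y}-q'(y)\le1-q'(y)$. Subtracting the linear representation of $\zeta$ projects this pair orthogonally onto the representations of $0$. The result has norm at most $1$, and its first component is
\[ \kappa(\theta)=-p^3+\ip{N\theta}{y}+\int\ip\theta{\theta'}\ip{\theta'}y^3d\sigma'(\theta')-\ip\theta{D\zeta}. \]
By H\"older's inequality the integral is at most $q'(\theta)^{1/4}q'(y)^{3/4}\le\frac14q'(\theta)+\frac34q'(y)$. The linear representation has minimal norm, so $|\zeta|_D^2\le\ip{\Sigma'^{-1}\zeta}{\zeta}\le1-q'(y)$. Distinguishing $|\theta|_D\le1$ and $|\theta|_D>1$, we get $|\ip\theta{D\zeta}|\le e+\frac34(1-q'(y))$. With \eqref{eq:W} and $1-p^3\le3(1-p)$ this gives
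\[ \kappa\le\tfrac72(1-p)+3e-\tfrac14(1-q'(\theta)). \]
The function $\varphi_1=\varphi_0+\kappa/14$ is odd in $y$. Hence it is part of a representation of $y$ of norm at most $2$ with
\begin{equation}\label{eq:phi1}
|\varphi_1|\le1+3e-\tfrac14(1-|p|)-\tfrac1{56}(1-q'(\theta)).
\end{equation}

\emph{Step 2: The cost.} Let $\psi_1=1+4e$ at the atoms and $\psi_1=1+4e-\frac1{56}(1-q)$ elsewhere. Put $F_b=\int_{C_b}(1-q)\,d\sigma$ and $F_\CB=\sum_{b\in\CB}F_b$. We use
\[ 4\omega e\le4e+\tfrac14(\omega-1)^2+16e^2,\qquad\omega(1-q)\ge\tfrac12(1-q)-\tfrac12(\omega-1)^2 .\]
Together with \eqref{eq:var} and \eqref{eq:e} this yields
\begin{equation}\label{eq:cost}
\int\omega\psi_1\,d\sigma'\le n-\frac\Omega{112}+20\tr N+F_\CB .
\end{equation}
If $\Omega\ge112t$, the lemma follows with $\CB=\emptyset$, $E=E_0$, and $\psi=\psi_1$. From now on let $\Omega<112t\le112\beta_0n$.

\emph{Step 3: Clusters.} Let $\eps$ be a small absolute constant, and call a vector $u$ of $\sigma$ \emph{sharp} if $q(u)\ge1-\eps$. Then
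\[ \int\ip u\theta^2d\sigma\ge1-\eps,\qquad\int\ip u\theta^2\big(1-\ip u\theta^2\big)d\sigma\le\eps .\]
So the \emph{core} $\{\theta:\ip u\theta^2\ge1-\sqrt\eps\}$ has mass $1+O(\sqrt\eps)$, and the other vectors contribute at most $\sqrt\eps$ to the first integral. Applying the second inequality for another sharp vector $u'$ on the core of $u$ shows that $\ip u{u'}^2$ is within $O(\eps^{1/4})$ of $0$ or of $1$.

Choose one vector $u_b$ from each class of almost parallel sharp vectors, and define the \emph{cluster} $C_b=\{\theta:|\ip\theta{u_b}|\ge0.9\}$. The clusters are disjoint and contain all sharp vectors. Change signs so that $\ip\theta{u_b}>0$ on $C_b$. As $\eps\to0$, we have $m_b\to1$ and $|x_b-u_b|\to0$ uniformly. Hence, whichever clusters are merged, there is an absolute constant $\gamma\in(0,1)$ such that
\begin{equation}\label{eq:sep}
\text{if $y\in\B$ and $|\ip{x_b}y|>1-\gamma$ for an atom $x_b$, then $|\ip\theta y|\le1-\gamma$ for all other $\theta$ in $\sigma'$.}
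\end{equation}
Moreover, there is an absolute constant $C_1$ with
\begin{equation}\label{eq:clusters}
v_b\le C_1F_b,\qquad1-m_b\le C_1F_b .
\end{equation}
Indeed, $1-q(\theta)\ge\int\ip\theta{\theta'}^2(1-\ip\theta{\theta'}^2)\,d\sigma(\theta')$, and for $\theta,\theta'\in C_b$ the integrand is at least $c|\theta-\theta'|^2$. This gives the first inequality. For the second, let $\theta$ be in the core of $u_b$. Then $\ip\theta{\theta'}^2\le0.9$ for $\theta'\notin C_b$. With $a=\int_{C_b}\ip\theta{\theta'}^2d\sigma(\theta')\le m_b$ we get $q(\theta)\le a+0.9(1-a)$, so $1-q(\theta)\ge0.1(1-m_b)$.

Let $n_0$ be the number of clusters and $w_b=\int_{C_b}\omega\,d\sigma$. The mass outside the clusters is at most $F/\eps$, and $\omega\le\frac54+(\omega-1)^2$. So \eqref{eq:var} and \eqref{eq:clusters} give, for small $\beta_0$,
\begin{equation}\label{eq:count}
n/3\le n_0\le n+C\Omega,\qquad\sum_bw_b\ge n-C\Omega .
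\end{equation}
We will merge a set $\CB$ of $\lfloor\chi n_0\rfloor$ clusters, where $\chi$ is a small absolute constant and $\beta_0$ is much smaller than $\chi$. Let $\bar w$ be the mean of $w_b$ over $\CB$. Since $2G\le|\CB|$, we have $\bar w\le3$ by \eqref{eq:var}.

\emph{Step 4: Discarding atoms.} On pairs $(\varphi,\xi)$ for $\sigma'$ consider the norm
\[ \|(\varphi,\xi)\|_\circ=\max\Big\{\|(\varphi,\xi)\|_2,\ \max_\theta\frac{|\varphi(\theta)|}{1+e(\theta)}\Big\}. \]
For $b\in\CB$ let $h_b$ be the maximum of $\varphi(x_b)$ over all representations of $0$ with $\|\cdot\|_\circ\le1$. Then $0\le h_b\le m_b^{-1/2}\le2$. The number $h_b$ has two uses.

First, let $y\in\B_{E_0}$. If $|\ip{x_b}y|>1-\gamma$ for some atom, add $\pm\gamma/16$ times the corresponding maximizer to the representation of Step 1, with the sign opposite to that of $\varphi_1(x_b)$. Otherwise leave it unchanged. By \eqref{eq:phi1} and \eqref{eq:sep}, the resulting representation has $\|\cdot\|_\circ\le4$ and satisfies $|\varphi|\le\psi_1$ everywhere, as well as
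\[ |\varphi(x_b)|\le\psi_1(x_b)-\tfrac\gamma{16}h_b\qquad\text{for all }b\in\CB .\]

Second, by the Hahn--Banach theorem the functional $\varphi(x_b)$ agrees on the representations of $0$ with a functional of norm $h_b$. Their difference depends only on the represented vector. So there is $z_b\in\R^n$ such that
\[ |\varphi(x_b)-\ip{z_b}y|\le h_b\|(\varphi,\xi)\|_\circ \]
for every representation of every $y$.

Suppose that $2\tr N\le t$. Take $\CA\subset\CB$ with $|\CA|=t-\lfloor2\tr N\rfloor$, and let $E=E_0\cap\{z_b:b\in\CA\}^\perp$. This subspace has codimension at most $t$, and the following $\psi$ is admissible for it:
\[ \psi(x_b)=4h_b\ \ (b\in\CA),\qquad\psi(x_b)=\psi_1(x_b)-\tfrac\gamma{16}h_b\ \ (b\in\CB\setminus\CA),\qquad\psi=\psi_1\text{ elsewhere.} \]
We obtain
\[ \int\omega\psi\,d\sigma'\le\int\omega\psi_1\,d\sigma'-\sum_{b\in\CA}w_b+4\sum_{b\in\CA}w_bh_b-\frac\gamma{16}\sum_{b\in\CB\setminus\CA}w_bh_b .\]
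Choose $\CA$ uniformly at random. Since $t/|\CB|$ is small, the last two terms together have non-positive expectation. The expectation of $\sum_{b\in\CA}w_b$ is at least $t\bar w-6\tr N$. Put $C_2=26C_1+1$. By \eqref{eq:cost} and $\tr N\le\Delta+C_1F_\CB$, some $\CA$ satisfies
\[ \int\omega\psi\,d\sigma'\le n-t+26\Delta-\frac\Omega{112}+\big[C_2F_\CB+t(1-\bar w)\big]. \]

\emph{Step 5: The choice of $\CB$.} For a uniformly random $\CB$ of the prescribed size, \eqref{eq:count} bounds the expectation of the bracket by $C_2\chi F+C\beta_0\Omega$. This is at most $\Omega/112$ if first $\chi$ and then $\beta_0$ is chosen small. Fix $\CB$ for which the bracket is at most $\Omega/112$. As $\bar w\le3$ and $\Omega<112t$, we have $C_2F_\CB\le3t$. Hence $2\tr N\le t/2+6t/26\le t$, as was assumed in Step 4.
\end{proof}

From now on let $\beta\le\min\{\beta_0,1/53\}$.

\begin{lem}\label{lem:eig}
Let $j\le\beta n$, $n^{-1/2}\le\delta\le1$, and $A\B\subset K\in\CK^n$ with $A$ positive definite. Let $\Sigma_\mu$ be the covariance matrix of a finitely supported probability measure $\mu$ on $K$. Then the eigenvalues $\lambda_1\le\dots\le\lambda_n$ of $\Sigma^+=\Sigma_\mu+\delta^2nA^2$ satisfy
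\[ \lambda_j\le(1+8\delta)^2\,n\,r_i(K)^2,\qquad\lambda_1+\dots+\lambda_j\le(1+16\delta)^2\,\frac jn\,i^2r_i(K)^2 .\]
\end{lem}

\begin{proof}
Let $\lambda=\lambda_j$. Let $T$ be the contraction which multiplies the $a$-th eigenvector by $\min\{1,\sqrt{\lambda/\lambda_a}\}$. Denote the mean of $\mu$ by $\bar x$ and put $K_0=T(K-\bar x)$. Then $0\in K_0$ and $r_i(K_0)\le r_i(K)$.

For $x\ne\bar x$ in the support of $\mu$ put $\rho=|T(x-\bar x)|$ and
\[ \theta=T(x-\bar x)/\rho,\qquad d\sigma=\rho^2d\mu/\lambda,\qquad\omega=\sqrt{n\lambda}/\rho,\qquad S=\delta^2n\,TA^2T/\lambda .\]
This is a frame with $\Sigma=T\Sigma^+T/\lambda$ and $\int\omega^2d\sigma\le n$. Its deficit $\Delta=n-\tr\Sigma$ satisfies $\lambda_1+\dots+\lambda_j=(j-\Delta)\lambda$.

Suppose that $\dim E\ge i$ and that every $y\in\B_E$ has a representation with $|\varphi|\le\psi$ and $\|(\varphi,\xi)\|_2\le4$. The vector $\int(\psi+\varphi)\theta\,d\sigma$ lies in $\tau K_0$, where
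\[ \tau=\int\frac{\psi+\varphi}\rho\,d\sigma\le\frac1{\sqrt{n\lambda}}\int\omega\psi\,d\sigma+\frac4{\sqrt\lambda}. \]
Also $S^{1/2}\xi\in4\delta\sqrt{n/\lambda}\,(K_0+T\bar x)$. Hence a translate of $\B_E$ lies in the dilate of $K_0$ by the sum of these two factors. Therefore
\begin{equation}\label{eq:disc}
\sqrt{n\lambda}\le r_i(K)\Big(\int\omega\psi\,d\sigma+8\delta n\Big).
\end{equation}

The eigenspace of $\Sigma$ for the eigenvalue $1$ has dimension at least $i$. On it we may use $(\varphi,\xi)=(\ip\theta y,S^{1/2}y)$ and $\psi=1$. Since $\int\omega\,d\sigma\le n$, the first claim follows from \eqref{eq:disc}.

If $4\Delta>j-1$, then $j\ge2$ and $j-\Delta\le\frac78j$. As $i^2\ge\frac78n^2$, the second claim follows from the first. Otherwise apply Lemma \ref{lem:frame} with $t=j-1$. Then \eqref{eq:disc} gives $\sqrt{n\lambda}\le r_i(K)(i+26\Delta)(1+16\delta)$. It remains to note that $(1-\Delta/j)(1+26\Delta/i)^2\le1$, because $i\ge52j$.
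\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By the bound $\varrho(n,i)\le i+1$ we may assume that $n$ is large. Let $\delta=n^{-1/20}$. If $j\le\sqrt\delta\,n$, the claim follows from Lemma \ref{lem:small}. In the remaining range we normalize $r_i(K)=1/i$. Since $s(n,i)^2\ge i^2j/n$, it suffices to show
\begin{equation}\label{eq:goal}
R_j(K)^2\le j/n+C\delta .
\end{equation}

We use the semidefinite relaxation of the outer radius, cf.\ \cite{VVYZ}, with two penalty terms. Take $A$ and $u_a$ from Proposition \ref{prop:known} c), and let $j'=j+\lceil4\delta n\rceil$. For matrices $0\preceq P\preceq I$ with $\tr P\le j'$ and probability measures $\mu$ on $K$, consider
\[ \Psi(P,\mu)=\tr(P\Sigma_\mu)+\delta^2n\tr(PA^2)+\tfrac3n(j'-\tr P). \]
This function is affine in $P$ and concave in $\mu$. So it has a saddle point $(P,\mu)$, at which $P$ minimizes and $\mu$ maximizes. By Carath\'eodory's theorem we may take $\mu$ finitely supported.

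Compare $P$ with the projection onto the $j$ lowest eigenvectors of $\Sigma^+$. Lemma \ref{lem:eig} gives $\Psi(P,\mu)\le j/n+C\delta$. Varying $\mu$ towards a point mass gives $|x-\bar x|_P^2\le\tr(P\Sigma_\mu)$ for $x\in K$, where $\bar x$ is the mean of $\mu$. Thus
\begin{equation}\label{eq:P}
|x-\bar x|_P^2\le j/n+C\delta\quad(x\in K),\qquad\|P^{1/2}A\|_F^2\le C/(\delta^2n).
\end{equation}

Suppose that $\tr P<j'$. Then the trace constraint is inactive, so $P$ is the identity on all eigenvectors of $\Sigma^+$ with eigenvalue below $3/n$. By Lemma \ref{lem:eig} there are at least $j$ of them, and \eqref{eq:goal} follows from \eqref{eq:P}.

Now let $\tr P=j'$. Let $Q_0$ be the projection onto the top $\lfloor\delta n\rfloor$ left singular vectors of $P^{1/2}A$. Then $P_1=P^{1/2}(I-Q_0)P^{1/2}\preceq P$ satisfies
\[ \tr P_1\ge j'-\delta n,\qquad\|P_1^{1/2}A\|^2\le C/(\delta^3n^2). \]
Round the eigenvalues of $P_1$ down to multiples of $\delta$. Discard the kernel of the rounded matrix and its eigenspaces of dimension less than $\delta^2n$. The remaining eigenspaces $H_s$ have dimensions $d_s$ and eigenvalues $p_s\ge\delta$. Put $k_s=\lfloor p_sd_s\rfloor\ge\delta^3n/2$. Each of these three operations lowers the trace by at most $\delta n$. Hence
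\[ P_2=\sum_s\frac{k_s}{d_s}P_{H_s}\preceq P_1\qquad\text{and}\qquad\sum_sk_s\ge j .\]

Every $x\in K$ equals $\sum c_a\ip{u_a}{A^{-1}x}Au_a$. The coefficients sum to $0$ and their positive parts sum to at most $\sum c_a=n$. So $K-K$ lies in the convex hull of the points $\pm z_a$, where $z_a=4nAu_a$. These points satisfy $|z_a|_{P_2}^2\le C\delta^{-3}$.

Let $Q$ be the sum of random projections of rank $k_s$ in the spaces $H_s$. Apply Proposition \ref{prop:prob} b) in each $H_s$ to all vectors $z=z_a\pm z_b$. For some $Q$ we get
\[ \big||Qz|^2-|z|_{P_2}^2\big|\le\eps|z|_{P_2}^2\quad\text{for all these }z,\qquad\text{where }\eps=C\sqrt{\frac{\log n}{\delta^3n}} .\]
By polarization, $|\ip{(Q-P_2)z_a}{z_b}|\le C\eps\delta^{-3}\le\delta$. Hence $|Qz|^2\le|z|_P^2+\delta$ for all $z\in K-K$. As $Q$ is an orthogonal projection of rank at least $j$, \eqref{eq:P} implies \eqref{eq:goal}.
\end{proof}

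We turn to the second theorem and return to the notation of Section \ref{s:bodies}.

\begin{proof}[Proof of Theorem \ref{thm:2}]
Let $\alpha n/2\le i\le\alpha n$ and $\tau=1/r_i(K_\alpha)$. We claim that
\begin{equation}\label{eq:tau}
\tau\ge i-9\eta^2k .
\end{equation}
Put $x=\eta k/n\ge\eta/(5m)$. Then \eqref{eq:tau} and Lemma \ref{lem:outer} give
\[ \frac{R_j(K_\alpha)}{r_i(K_\alpha)}\ge i\sqrt{\frac{j-1}n}\,(1-0.18x)(1+0.5x)\ge(1-o(1))(1+0.3x)\,s(n,i), \]
which proves the theorem.

\emph{Step 1: Linearizing a disc.} There are an $i$-dimensional subspace $E\subset Z^\perp$ and $w\ge0$ with $\sum\gamma_lw_l\le\tau$ and $\Pi w+\B_E\subset\tau K_\alpha$. Hence, for every $y\in\B_E$, the set
\[ \mathcal Y(y)=\{\zeta\in\ker H:\ w+y+J\zeta\ge0\} \]
is non-empty and compact. Let $\omega_c=\max\{|\zeta_c|:\zeta\in\mathcal Y(0)\}$ and $\Omega=\sum\omega_c$. On one of the two blocks $B_c^\pm$, which we call $B_c^*$, we have $w_l\ge\omega_c$.

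The function $y\mapsto\max\{\zeta_c:\zeta\in\mathcal Y(y)\}$ is concave on $\B_E$. Let the linear functional $\phi_c$ be a supergradient at $0$. If $\zeta\in\mathcal Y(y)$ and $\zeta'\in\mathcal Y(-y)$, then
\[ \zeta_c\le\omega_c+\phi_c(y),\qquad\zeta_c'\le\omega_c-\phi_c(y),\qquad\zeta_c+\zeta_c'\ge-2\omega_c .\]
So $|\zeta_c-\phi_c(y)|\le3\omega_c$. This has two consequences for the linear map $\phi=(\phi_c):E\to\R^M$. First, the rows of $X:y\mapsto y+J\phi(y)$ satisfy
\begin{equation}\label{eq:rows}
|X_l|\le w_l+3\omega_c\quad(l\in B_c),\qquad|X_l|\le w_l\quad\text{outside the blocks}.
\end{equation}
Second, since $H\zeta=0$, the norms of the rows of $H\phi$ sum to at most $3d\Omega$. Thus $\|H\phi\|_*\le3d\Omega$.

We restrict all maps to the subspace of those $y\in E$ for which $\phi(y)$ is orthogonal to the right singular vectors of $H$ with singular value in $(0,\delta]$. By Lemma \ref{lem:exp} b), its dimension is $i'\ge i-\eta^2k$. On it define $X'y=y+JP_{\ker H}\phi(y)$. Then
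\begin{equation}\label{eq:X'}
\Pi X'y=y,\qquad\|X-X'\|_*\le3d\Omega\sqrt{2m}/\delta .
\end{equation}

\emph{Step 2: A test matrix.} Let $X'=UA$ be the polar decomposition, with $U$ an isometry. Put $Q=UU^T$ and $q_l=Q_{ll}$. Call $l$ \emph{heavy} if $q_l\ge\eps^2/4$, and define
\[ t_l=1\ \text{ for heavy }l,\qquad t_l=\min\{\eps,\Lambda\sqrt{q_l}\}\ \text{ otherwise.} \]
Let $h_l=t_l/\sqrt{q_l}$, with $h_l=\Lambda$ if $q_l=0$, so that $1\le h_l\le\Lambda$. The matrix $Y=\operatorname{diag}(\gamma_lh_l)\,U$ has rows of norm $\gamma_lt_l$, and $\|Y\|\le\Lambda$.

Let $\mathcal S$ be the set of those $c$ for which $B_c$ contains more than $\eps m$ heavy indices. Since $\sum q_l=i'$, we have $|\mathcal S|\le4i/(\eps^3m)\le\beta_1M$. For $c\notin\mathcal S$,
\[ \sum_{l\in B_c}t_l\le3\eps m,\qquad\sum_{l\in B_c^*}(1-t_l)\ge(1-2\eps)m .\]
Now \eqref{eq:rows} and Lemma \ref{lem:exp} a) give
\begin{align*}
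\tr(Y^TX)&\le\tau-\sum_l\gamma_l(1-t_l)w_l+3\sum_c\omega_c\sum_{l\in B_c}t_l\\
&\le\tau-(1-\eta)(1-2\eps)(1-\eps)m\Omega+15\eps m\Omega\ \le\ \tau-\tfrac12m\Omega .
\end{align*}
As $m$ is large, \eqref{eq:X'} yields $\tau\ge\tr(Y^TX')$.

By \eqref{eq:X'} we also have $AU^T\Pi UA=I$. So $A=(I-D)^{-1/2}\succeq I+\frac12D+\frac38D^2$, where $D=U^TP_ZU$. This matrix has rank at most $k$ and trace $\sigma:=\|QP_Z\|_F^2$. With $\Gamma=\sum(h_l-1)q_l$ we obtain
\begin{equation}\label{eq:lower}
\tau\ge\sum_l\gamma_lh_l(UAU^T)_{ll}\ge i'+\Gamma-g\sum_l\lambda_lh_lq_l+(1-\eta)\Big(\frac\sigma2+\frac{3\sigma^2}{8k}\Big).
\end{equation}

\emph{Step 3: The negative term.} Split the indices into $I_1=\{l:q_l\ge1-\eta\}$, $I_3=\{l:q_l\le\eps^2/\Lambda^2\}$, and the remaining set $I_2$. Let $P_1,P_2,P_3$ be the corresponding coordinate projections. Put $T=P_1(I-Q)P_1$ and $\kappa=\sum_{l\in I_3}q_l$. For some $c_1>0$ depending only on $\alpha$,
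\begin{equation}\label{eq:Gamma}
\Gamma\ge\tfrac12(1-\eta)\tr T+c_1|I_2|+(\Lambda-1)\kappa .
\end{equation}
Since $h_lq_l\le1$ and $\lambda_l\le1/(2m)$,
\[ \sum_l\lambda_lh_lq_l\le\|QP_1P_Z\|_F^2+\tr(TP_1P_ZP_1)+\frac{|I_2|+\Lambda\kappa}{2m}. \]
Write $QP_1P_Z=QP_Z-QP_2P_Z-QP_3P_Z$, and note that $\|QP_2P_Z\|_F^2\le|I_2|/(2m)$ and $\|QP_3P_Z\|_F^2\le\kappa$. This gives
\[ \|QP_1P_Z\|_F^2\le(1+\eta)\sigma+\frac4\eta\Big(\frac{|I_2|}{2m}+\kappa\Big). \]
Let $\nu$ be the number of eigenvalues of $P_1P_ZP_1$ exceeding $1-3\eta$. As $0\preceq T\preceq I$,
\[ \tr(TP_1P_ZP_1)\le(1-3\eta)\tr T+3\eta\nu .\]
We have $g(1-3\eta)\le\frac12(1-\eta)$ and $\Lambda=8/\eta$, and $m$ is large. So \eqref{eq:Gamma} absorbs all terms containing $\tr T$, $|I_2|$, and $\kappa$:
\begin{equation}\label{eq:neg}
g\sum_l\lambda_lh_lq_l\le\Gamma+g(1+\eta)\sigma+3\eta\nu .
\end{equation}

It remains to bound $\nu$. There is a $\nu$-dimensional subspace of $\ker H$ on which $|(I-P_1)J\zeta|^2\le3\eta|J\zeta|^2=6\eta m|\zeta|^2$. For $c\notin\mathcal S$, at least $m$ indices of $B_c$ lie outside $I_1$. Hence $\sum_{c\notin\mathcal S}\zeta_c^2\le6\eta|\zeta|^2$ on this subspace.

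Let $\omega'_c$ be the maximum of $|\zeta_c|$ on its unit ball. Then $\omega_c'\le1$, $\sum_c\omega_c'^2=\nu$, and $\sum_{c\notin\mathcal S}\omega_c'^2\le6\eta\nu$. By Lemma \ref{lem:exp} a),
\[ \frac\nu2\le\sum_{c\in\mathcal S}\omega_c'\le2\eps\sum_{c\notin\mathcal S}\omega_c'\le2\eps\sqrt{6\eta\nu M}. \]
Thus $\nu\le96\eps^2\eta M\le\eta k/3$. Inserting this and \eqref{eq:neg} into \eqref{eq:lower}, we arrive at
\[ \tau\ge i-2\eta^2k-3\eta\sigma+\frac{\sigma^2}{3k}\ge i-9\eta^2k ,\]
which is \eqref{eq:tau}.
\end{proof}

\section{Final remarks}\label{s:final}

Two questions are left open.

\medskip

The first concerns the location of the transition. Our constants $\alpha_0$ and $\beta$ are very small, and we have not tried to optimize them. We do not know whether a single threshold separates the proportions $i/n$ for which the simplex is asymptotically optimal from those for which it is not. Nor do we know the limit of $\varrho(n,i)/n$ in the range of Theorem \ref{thm:2}, or whether it exists.

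\medskip

The second concerns exact values. Theorem \ref{thm:1} is asymptotic and does not decide whether the simplex is exactly extremal for any particular $1<i<n$. A complete system of inequalities for the six radii of convex bodies in $\R^3$, in the spirit of \cite{BG}, would in particular have to determine $\varrho(3,2)$. This number lies between $\sqrt3$ and Perel'man's bound $2.151$.

\begin{thebibliography}{99}

\bibitem{Ba} K. Ball, \emph{Ellipsoids of maximal volume in convex bodies}, Geom. Dedicata \textbf{41} (1992), 241--250.

\bibitem{BGIKS} R. Berinde, A. C. Gilbert, P. Indyk, H. Karloff, and M. J. Strauss, \emph{Combining geometry and combinatorics: a unified approach to sparse signal recovery}, Proc. 46th Allerton Conference (2008), 798--805.

\bibitem{Br} R. Brandenberg, \emph{Radii of regular polytopes}, Discrete Comput. Geom. \textbf{33} (2005), 43--55.

\bibitem{BG} R. Brandenberg and B. Gonz\'alez Merino, \emph{A complete 3-dimensional Blaschke-Santal\'o diagram}, arXiv:1404.6808.

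\bibitem{BK} R. Brandenberg and S. K\"onig, \emph{No dimension-independent core-sets for containment under homothetics}, Discrete Comput. Geom. \textbf{49} (2013), 3--21.

\bibitem{CRVW} M. Capalbo, O. Reingold, S. Vadhan, and A. Wigderson, \emph{Randomness conductors and constant-degree lossless expanders}, Proc. 34th STOC (2002), 659--668.

\bibitem{DG} S. Dasgupta and A. Gupta, \emph{An elementary proof of a theorem of Johnson and Lindenstrauss}, Random Structures Algorithms \textbf{22} (2003), 60--65.

\bibitem{GM} B. Gonz\'alez Merino, \emph{Improving bounds for the Perel'man-Pukhov quotient for inner and outer radii}, arXiv:1601.06997.

\bibitem{GMR} B. Gonz\'alez Merino, B. Mar\'in Gimeno, and M. Runge, \emph{On the Perelman-Pukhov quotient of successive radii: better and asymptotically optimal bounds}, arXiv:2606.30241.

\bibitem{HLW} S. Hoory, N. Linial, and A. Wigderson, \emph{Expander graphs and their applications}, Bull. Amer. Math. Soc. \textbf{43} (2006), 439--561.

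\bibitem{Ju} H. Jung, \emph{\"Uber die kleinste Kugel, die eine r\"aumliche Figur einschliesst}, J. Reine Angew. Math. \textbf{123} (1901), 241--257.

\bibitem{KNU} D. Krieg, E. Novak, and M. Ullrich, \emph{On the power of adaption and randomization}, arXiv:2406.07108.

\bibitem{Lu} W. L\"uck, \emph{Approximating $L^2$-invariants by their finite-dimensional analogues}, Geom. Funct. Anal. \textbf{4} (1994), 455--481.

\bibitem{LV} Yu. Lyubarskii and R. Vershynin, \emph{Uncertainty principles and vector quantization}, IEEE Trans. Inform. Theory \textbf{56} (2010), 3491--3501.

\bibitem{Pe} G. Ya. Perel'man, \emph{On the $k$-radii of a convex body}, Siberian Math. J. \textbf{28} (1987), 665--666.

\bibitem{Pu} S. V. Pukhov, \emph{Inequalities between the Kolmogorov and the Bernstein diameters in a Hilbert space}, Math. Notes \textbf{25} (1979), 320--326.

\bibitem{RV} M. Rudelson and R. Vershynin, \emph{Hanson-Wright inequality and sub-gaussian concentration}, Electron. Commun. Probab. \textbf{18} (2013), no. 82.

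\bibitem{St} P. Steinhagen, \emph{\"Uber die gr\"o\ss te Kugel in einer konvexen Punktmenge}, Abh. Math. Sem. Univ. Hamburg \textbf{1} (1921), 15--26.

\bibitem{Ul} M. Ullrich, \emph{On bounds between all s-numbers and widths of convex sets}, arXiv:2608.05024.

\bibitem{VVYZ} K. Varadarajan, S. Venkatesh, Y. Ye, and J. Zhang, \emph{Approximating the radii of point sets}, SIAM J. Comput. \textbf{36} (2007), 1764--1776.

\end{thebibliography}

\end{document}
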